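\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\Qp}{\QQ_p}\newcommand{\Zp}{\ZZ_p}\newcommand{\Ql}{\QQ_\ell}
\newcommand{\Fp}{\mathbb F_p}\newcommand{\Af}{\mathbb A_f}
\newcommand{\HH}{\mathbb H}\newcommand{\KK}{\mathbb K}\newcommand{\LL}{\mathbb L}
\newcommand{\bG}{\mathbf G}\newcommand{\bK}{\mathbf K}\newcommand{\bI}{\mathbf I}
\newcommand{\bT}{\mathbf T}\newcommand{\bD}{\mathbf D}\newcommand{\bX}{\mathbf X}
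\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\sS}{\mathscr S}\newcommand{\sC}{\mathscr C}
\newcommand{\sA}{\mathscr A}
\newcommand{\rdt}{1\text{-}\mathrm{rdt}}
\DeclareMathOperator{\Disp}{Disp}\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Sh}{Sh}\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Ig}{Ig}\DeclareMathOperator{\Igs}{Igs}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Fil}{Fil}
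\DeclareMathOperator{\sq}{sq}

\title{On the global structure of the parahoric display morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoff has constructed a smooth morphism from the $p$-completion of a Kisin-Pappas
model of Hodge type to the stack of $(m,n)$-truncated parahoric displays.
We extend it to a smooth morphism on toroidal compactifications, and we show that
it is affine up to a proper contraction of the boundary. In particular it is
affine for compact Shimura varieties.

Then we prove that the irreducible components of every non-basic fiber correspond
to the geometric components of the Shimura variety of level $p^n$. After perfection
this holds for all data of Hodge type, all primes and all parahoric subgroups.
As an application we determine the components of all non-basic EKOR strata.
\end{abstract}

\maketitle
\tableofcontents

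\section*{Introduction}

Much of what is known about the reduction of a Shimura variety at parahoric level
comes from morphisms to stacks of semilinear algebra data. This article is about
the global geometry of one of these morphisms.

Let $(\bG,\bX)$ be a Shimura datum of Hodge type, let $\cG$ be a parahoric model of
$G=\bG_{\Qp}$, and let $\bK=\cG(\Zp)\bK^p$ with $\bK^p$ small. Write $\sS_\bK$ for the
integral model over the ring of integers of the local reflex field $E$. In \cite{Ho},
Hoff defines the stack $\Disp^{(m,n)}$ of $(m,n)$-truncated $(\cG,\mu)$-displays.
Here either $m>n\ge1$, or $m\ge 2$ and $n$ is the symbol $\rdt$, in which case one works
in characteristic $p$. His main theorem \cite[Theorem 2.56]{Ho} says that the natural morphism
\[
 \phi\colon \widehat{\sS}_\bK\longrightarrow \Disp^{(m,n)}
\]
is smooth. For $n=\rdt$ the preimages of points are the
Ekedahl-Kottwitz-Oort-Rapoport (EKOR) strata. His hypotheses are the following.

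\begin{itemize}
\item[(H)] $p>2$, the group $G$ is tamely ramified, $p\nmid|\pi_1(G^{\mathrm{der}})|$,
the group $\cG(\Zp)$ is a parahoric stabilizer, and the chosen Kisin-Pappas embedding
$\cG\subseteq\GL(\Lambda)$ satisfies the assumption made in \cite[\S2.3]{Ho}.
\end{itemize}

Smoothness is a local property. It survives deleting a closed subset of $\sS_\bK$ or
passing to an \'etale cover, and so it leaves the following open.

\begin{question}
Does $\phi$ extend smoothly to a compactification? Is it affine? What are the
irreducible components of its fibers?
\end{question}

We answer all three parts, for all $(m,n)$. The closest earlier results are these.

\begin{itemize}
\item
Kisin, Pappas and Zhou (\cite{KPZ}) call the embeddings in (H) very good and construct
many of them. Van den Hove (\cite{vdH}) proves a version of Hoff's theorem for splitting
models. The perfect version of $\phi$ goes back to Xiao and Zhu (\cite{XZ}) and to Shen,
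Yu and Zhang (\cite{SYZ}).

\item
At hyperspecial level, Goldring and Koskivirta (\cite{GK}) extend the morphism to the
stack of $G$-zips to the toroidal boundary, and Andreatta (\cite{An}) proves that the
extension is smooth. Shen and Zheng (\cite{SZ}) treat smooth splitting models. At
parahoric level, Mao and Wu (\cite{MW}) extend the $p$-adic shtuka to a log shtuka;
this is a statement about v-sheaves.

\item
Individual Ekedahl-Oort strata are quasi-affine by Oort (\cite{Oo1}), and affine in the
minimal compactification by Boxer (\cite{Bx}) and \cite{GK}. A morphism with affine
fibers need not be affine. The model for our second theorem is Scholze's result that
the Hodge-Tate period map is affinoid (\cite{Sc1}).

\item
Irreducibility of non-basic Ekedahl-Oort and Kottwitz-Rapoport strata is due to Ekedahl
and van der Geer (\cite{EG}) and to G\"ortz and Yu (\cite{GY}) in the Siegel case, and to
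van Hoften (\cite{vH}) for Hodge type under hypotheses at $p$. Components of Igusa
varieties, which correspond to $n=\infty$, are determined by Chai and Oort (\cite{CO}) in
the Siegel case, by Kret and Shin (\cite{KS}) for unramified $G$, and by van Hoften and
Xiao (\cite{vHX}) for many tame quasi-split $G$.
\end{itemize}

\subsection*{Content}

\subsubsection*{The boundary}
Let $\sS^\Sigma_\bK$ be the toroidal compactification for a sufficiently fine
projective cone decomposition $\Sigma$.

\begin{introthm}[Theorem \ref{thm:boundary}]\label{A}
Assume \textup{(H)}. Then $\phi$ extends to a flat morphism
$\phi^\Sigma\colon\widehat\sS^\Sigma_\bK\to\Disp^{(m,n)}$ whose restriction to every
boundary stratum is smooth. If $\Sigma$ is smooth, then $\phi^\Sigma$ is smooth.
\end{introthm}

Near the boundary the display does not depend on the toric coordinates. The main
point is a rigidity lemma, which shows the same for its $\cG$-structure.

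\subsubsection*{Affineness}

\begin{introthm}[Theorem \ref{thm:affine}]\label{B}
Assume \textup{(H)}. If the Shimura variety is compact, then $\phi$ is affine. In general
the geometric special fiber of $\phi^\Sigma$ is a proper morphism, which is an open
immersion away from the boundary, followed by an affine morphism of finite type.
\end{introthm}

This rests on a bound for the instability of the de Rham bundle on curves. The proof
also applies to the zip morphism at hyperspecial level, where we know of no earlier
reference.

\subsubsection*{The fibers}
The perfection of $\phi$ makes sense without (H), with target the stack
$\Sht^{(m,n)}$ of restricted local shtukas. Call a point of this stack
\emph{non-basic} if, for every $\QQ$-simple factor of $\bG^{\mathrm{ad}}$, it is the
truncation of a shtuka that is not basic in that factor. Let $\bK(n)\subseteq\bK$ be the
kernel of the map to $\cG(\ZZ/p^n)$, or to the reductive quotient of $\cG_{\Fp}$ if $n=\rdt$.

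\begin{introthm}[Theorem \ref{thm:fibers}]\label{C}
Let $p$ be any prime and $\cG$ any parahoric. For $x\in\Sht^{(m,n)}(\overline{\mathbb F}_p)$,
the fiber $F_x$ of the Shimura variety admits a locally constant surjection
\[
 c_x\colon F_x\longrightarrow\pi_0\bigl(\Sh_{\bK(n),\overline\QQ}\bigr).
\]
The fibers of $c_x$ are irreducible for all $\bK^p$ if and only if $x$ is non-basic.
\end{introthm}

Thus for a compact Shimura variety satisfying (H), the morphism $\phi$ is smooth,
affine and surjective, and each non-basic fiber is a disjoint union of
$|\pi_0(\Sh_{\bK(n),\overline\QQ})|$ smooth irreducible affine varieties. Without any
hypothesis, each non-basic EKOR stratum has exactly $|\pi_0(\Sh_{\bK,\overline\QQ})|$
irreducible components (Corollary \ref{cor:ekor}).

We reduce Theorem \ref{C} to Igusa varieties by means of the Lang map. The
references above do not cover all the Igusa varieties that we need, so we compute their
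components by a different method, using the Igusa stack of Daniels, van Hoften, Kim and
Zhang (\cite{D2}).

We do not remove (H) from Theorems \ref{A} and \ref{B}. It is used only through the
existence of the display, the smoothness of $\phi$, and the inequality $p\ge3$.

\subsection*{Notation}
\begin{itemize}
\item
We put $k=\overline{\mathbb F}_p$ and $\breve\cO=\cO_{\breve E}$. The Witt vectors $W(R)$
have Frobenius $\sigma$, augmentation ideal $I$, Teichm\"uller map $[\,\cdot\,]$ and ghost
components $w_i$.
\item
$\cA\subseteq\cA^{\mathrm{tor}}\to\cA^{\min}$ denote the moduli space of principally
polarized Abelian varieties of dimension $g$ (with level away from $p$), a smooth
projective toroidal compactification, and the minimal compactification. The Hodge
embedding $\bG\to\mathrm{GSp}(V)$ gives a finite map $\sS_\bK\to\cA$ and an Abelian
scheme $\sA$ over $\sS_\bK$.
\item
$L^{(m)}\cG$ is the group scheme $R\mapsto\cG(W_m(R))$. The perfect loop groups are
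$\LL^+\cG\subseteq\LL G$, and $\KK_n\subseteq\LL^+\cG$ is the kernel of the
$n$-truncation, also for $n=\rdt$.
\end{itemize}

\section{Displays at the boundary}

We first show that a $\cG$-structure on a fixed display cannot move. We then use this
to descend the display along the toric directions of a boundary chart.

\begin{notation}\label{not:disp}
In this section and the next we assume (H), and $(M,M_1,\Psi)$ is the
$(\cG,\mu)$-display of $\sA$ from \cite[\S2.7]{Ho}. Recall that a $(\cG,\mu)$-display is a
display with a $\cG$-structure on $M$ such that $M_1/IM$ defines a point of the local
model and $\Psi\colon\widetilde{M_1}\to M$ respects $\cG$-structures. In a normal
decomposition the natural map $M^\sigma\to\widetilde{M_1}$ is $\mathrm{diag}(p,1)$, and its
composition with $\Psi$ is the Frobenius $\Phi$.

A $\cG$-structure on $\Lambda\otimes W(R)$ is a $W(R)$-point of the scheme
$\GL(\Lambda)/\cG$. As $\cG$ is the stabilizer of a family of tensors, this scheme has a
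monomorphism to an affine space. It is therefore quasi-affine, by Zariski's main
theorem. We fix an immersion $\GL(\Lambda)/\cG\to\mathbb A^N$.
\end{notation}

\subsection{Rigidity of $\cG$-structures}

\begin{lemma}\label{lem:rigid}
Let $\cO\supseteq\breve\cO$ be a complete discrete valuation ring with algebraically
closed residue field of characteristic $p$. Suppose that a $(\cG,\mu)$-display over
$\cO[\varepsilon]$ has an underlying display that comes from $\cO$. Then its
$\cG$-structure comes from $\cO$ as well.
\end{lemma}

\begin{proof}
Trivialize the $\cG$-structure modulo $\varepsilon$. Then $\Phi$ is an element
$b\in G(W(\cO)[1/p])$ such that $b$ and $v=pb^{-1}$ are integral matrices. By smoothness of
$\cG$, the given structure is the translate of the constant one by some
$u\in\GL(\Lambda)(W(\cO[\varepsilon]))$ that reduces to $1$. We have
$w_i(u)=1+\varepsilon p^i\xi_i$ with $\xi_i\in\End(\Lambda_\cO)$.

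Put $b_i=w_i(b)$ and $\mathfrak g=\Lie G\otimes\cO[1/p]$. Let
$\mathfrak p\subseteq\End(\Lambda_\cO)[1/p]$ be the stabilizer of the Hodge filtration $\Fil$.
The element $u^{-1}b\sigma(u)$ lies in $G$, and $w_0(u)^{-1}\Fil$ lies in the local model,
whose generic fiber is a $G$-orbit. Hence
\[
 \xi_i-p\,b_i\xi_{i+1}b_i^{-1}\in\mathfrak g,\qquad \xi_0\in\mathfrak g+\mathfrak p .
\]
Choose a $G$-equivariant projector of $\End(\Lambda)[1/p]$ with kernel $\Lie G$. It
preserves $\mathfrak p$, because $\Fil$ is split by a geometric cocharacter of $G$. The
images $\eta_i$ of the $\xi_i$ form a bounded sequence with
$\eta_i=p\,b_i\eta_{i+1}b_i^{-1}$ and $\eta_0\in\mathfrak p$.

Suppose that this sequence is nonzero. Rescale it so that it is integral with nonzero
reduction, and write $\bar\eta_i=e_i^{(p^i)}$ over the residue field. Then
$e_i=\tau(e_{i+1})$ for the semilinear operator $\tau(e)=\bar b\,e^{(p)}\bar v$. So all $e_i$
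lie in $\bigcap_j\mathrm{im}(\tau^j)$, where $\tau$ is injective. On the other hand
$\mathrm{im}(\bar v)=\overline{\Fil}{}^{(p)}=\ker(\bar b)$, and $e_0$ preserves
$\overline\Fil$. Thus $\tau^{i+1}(e_i)=\tau(e_0)=0$ for all $i$, a contradiction.

Therefore every $w_i(u)$ lies in $G$. The ghost map is injective and $\cG$ is closed in
$\GL(\Lambda)$, so $u$ lies in $\cG$.
\end{proof}

\subsection{Boundary charts}\label{ss:charts}
Let $\Sigma$ be a projective cone decomposition refining the one induced by
$\cA^{\mathrm{tor}}$. The scheme $\sS_\bK^\Sigma$ is normal, flat and projective. It maps to
$\cA^{\mathrm{tor}}$, and $\sS_\bK$ is the preimage of $\cA$. Let $y$ be a $k$-point of the
boundary and $R$ the complete local ring of $\sS^\Sigma_{\bK,\breve\cO}$ at $y$. We use the
following results of Faltings-Chai and Madapusi Pera
(\cite[Chapters III, IV]{FC}, \cite[\S1.3 and Theorem 4.1.5]{MP}).

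\begin{itemize}
\item[(T1)]
$R$ is a complete local ring of a relative torus embedding. Thus $R=R_0[[Q]]$, where $R_0$
is a complete Noetherian normal local ring, flat over $\breve\cO$, and
$Q=Q'\oplus\mathbb N^r$. The monoid $Q'$ is sharp and toric, and it is free if $\Sigma$ is
smooth. The boundary is the zero locus of a monomial $f\in Q'$. The stratum through $y$ has
complete local ring $R_0[[\mathbb N^r]]$.

\item[(T2)]
Over $R[1/f]$ the Abelian scheme is obtained by Mumford's construction from a
$1$-motive $u_0q\colon Y\to J$, and has the same $p$-divisible group. Here $J$ is an
extension of an Abelian scheme by a split torus $T$, defined over $R_0$, and
$u_0\colon Y\to J(R_0)$, $q\colon Y\to T(R[1/f])$.

\item[(T3)]
The Dieudonn\'e crystal with its Hodge filtration extends to a filtered log $F$-crystal on
$\cA^{\mathrm{tor}}$. Its pullback to $R$ is the crystal of this log $1$-motive, that is, the
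Baer sum of the crystal of $u_0$ with the Kummer crystals of the entries of $q$.
\end{itemize}

The Kummer crystal of $a$ is an extension of the crystal of $\mu_{p^\infty}$ by that of
$\Qp/\Zp$. On a log divided power thickening, a lift $\tilde a$ of $a$ splits it by a
vector $e(\tilde a)$, and $e(a)$ spans the Hodge filtration. For a Frobenius lift $\sigma$
one has $\Phi e(\tilde a)-pe(\tilde a)=\pm\log(\sigma(\tilde a)/\tilde a^p)$.

Write $R^\circ$ for the $p$-completion of $R[1/f]$.

\begin{lemma}\label{lem:pair}
The pair $(M,M_1)$ extends to $\widehat\sS_\bK^\Sigma$. For each $y$ there are a display
$(N,N_1,\Psi_N)$ over $R_0$ and an isomorphism $(M,M_1)_R\cong(N,N_1)_R$ that is an
isomorphism of displays over $R^\circ$.
\end{lemma}

\begin{proof}
Given $\Spf B\to\cA^{\mathrm{tor}}$, lift the log structure to $W(B)$ by the Teichm\"uller
map. Let $M$ be the value of the log crystal on $W(B)$ and $M_1$ the preimage of the Hodge
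filtration. Away from the boundary this is the construction of the display in
\cite[Proposition 2.1]{La}.

For an entry $a$ of $q$ we have $\sigma[a]=[a]^p$. So $e([a])$ splits the value of the Kummer
crystal on $W(R)$, compatibly with $\Phi$ and the filtration. We may therefore take for
$N$ the display of $u_0$. Over $R^\circ$ the map $\Phi$ determines $\Psi$, as $W(R^\circ)$ is
$p$-torsionfree.
\end{proof}

\begin{proposition}\label{prop:descent}
The $\cG$-structure on $N_{R^\circ}\cong M_{R^\circ}$ comes from $R_0$ and makes
$(N,N_1,\Psi_N)$ a $(\cG,\mu)$-display.
\end{proposition}

\begin{proof}
Expansion in monomials embeds $R^\circ$ into $\prod_{\chi\in Q^{\mathrm{gp}}}R_0\chi$. Each
homomorphism $l\colon Q^{\mathrm{gp}}\to\ZZ$ gives an $R_0$-derivation $\theta_l$ of $R^\circ$
with $\theta_l(\chi)=l(\chi)\chi$. The common kernel of the $\theta_l$ is $R_0$. As $R$ is
excellent, $R^\circ$ is Noetherian and normal. Localizing at the generic points of
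$R^\circ/p$ shows that the maps $\alpha\colon R^\circ\to\cO$, with $\cO$ as in
Lemma \ref{lem:rigid}, are jointly injective.

After a choice of basis of $N$, the $\cG$-structure is a point
$s\in\mathbb A^N(W(R^\circ))$. Apply Lemma \ref{lem:rigid} to the base change along
$\alpha+\varepsilon\alpha\theta_l\colon R^\circ\to\cO[\varepsilon]$. It shows that
$\alpha\theta_l$ kills all Witt components of $s$. Hence $s\in\mathbb A^N(W(R_0))$.

As $W(R_0)\to W(R^\circ)$ is injective, $s$ factors through the closure of
$\GL(\Lambda)/\cG$. The closed point of $\Spec W(R_0)$ comes from $\Spec W(R^\circ)$, because
$R^\circ\otimes_{R_0}k=k[[Q]][1/f]\neq0$. So $s$ factors through $\GL(\Lambda)/\cG$. The
conditions on $N_1$ and $\Psi_N$ are closed, and they hold over $R^\circ$.
\end{proof}

\subsection{The extension theorem}

\begin{theorem}\label{thm:boundary}
The $(\cG,\mu)$-display $(M,M_1,\Psi)$ extends to $\widehat\sS^\Sigma_\bK$. The induced
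morphism $\phi^\Sigma$ to $\Disp^{(m,n)}$ is flat, and it is smooth on every boundary
stratum. If $\Sigma$ is smooth, then $\phi^\Sigma$ is smooth.
\end{theorem}

\begin{proof}
Let $\Spf B$ be an open subset on which $M$ and $\widetilde{M_1}$ are free and the boundary
of $\cA^{\mathrm{tor}}$ has an equation $t$. Let $B^\circ$ be the $p$-completion of $B[1/t]$.
By (T1), $t$ is a nonzerodivisor in $B/p^j$. An element of $(B^\circ/p^j)/(B/p^j)$ vanishes if
it does so in all completions along $t=0$. Thus $B\subseteq B^\circ$ consists of the elements
whose image in $R^\circ$ lies in $R$ for all boundary points $y$ of $\Spf B$.

By Lemma \ref{lem:pair} and Proposition \ref{prop:descent}, the matrices of $\Psi^{\pm1}$
and the point of $\mathbb A^N$ that gives the $\cG$-structure are therefore defined over
$W(B)$. This point factors through the closure of $\GL(\Lambda)/\cG$. It factors through
$\GL(\Lambda)/\cG$ itself, since it does so at every closed point. The remaining
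conditions are closed and hold over $B^\circ$. These extensions are unique, so they glue.

Now base change everything to an Artinian quotient of $\breve\cO$ (to $k$ if $n=\rdt$),
without changing notation. The morphism $\Spec R[1/f]\to\sS_\bK$ is regular by excellence.
By Hoff's theorem, so is its composition with $\phi$. By Proposition \ref{prop:descent}
this composition factors as
\[
 \Spec R[1/f]\longrightarrow\Spec R_0\longrightarrow\Disp^{(m,n)} .
\]
The first arrow is faithfully flat, so the second is regular: apply
\cite[Theorem 32.1]{Ma} after base change to a smooth atlas.

The restriction of $\phi^\Sigma$ to $\Spec R$ factors through the same map from $\Spec R_0$.
The map $R_0\to R_0[[Q]]$ is flat, and it is regular if $Q$ is free. The map
$R_0\to R_0[[\mathbb N^r]]$ is always regular. Flatness and regularity descend from the
completion to the local ring, and a regular morphism of finite type is smooth. This
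proves all assertions at $y$.
\end{proof}

\section{Affineness}

The idea is that the conjugate filtration splits over every affine chart of
$\Disp^{(m,n)}$, while on the Shimura variety it is so far from split that its
space of splittings is affine.

\begin{notation}
Put $\bar S=\sS^\Sigma_{\bK,k}$ and let $\kappa\colon\bar S\to\cA^{\min}_k$ be the natural
map. The display gives vector bundles $\omega=M_1/IM\subseteq\cH=M/IM$ on $\bar S$. The
image of $\Phi$ is a subbundle $\cD\subseteq\cH$, and $\Psi$ gives isomorphisms
\begin{equation}\label{eq:zip}
 \cD\cong(\cH/\omega)^{(p)},\qquad \cH/\cD\cong\omega^{(p)}.
\end{equation}
A multiple of $\lambda=\det\omega$ is the pullback of an ample line bundle on
$\cA_k^{\min}$. Recall from \cite[\S2.1]{Ho} that
$\Disp^{(m,n)}=[L^{(m)}\cG\backslash\mathrm M]$, where $\mathrm M$ is a torsor over the local
model. Let $\tilde S\to\bar S$ be the $L^{(m)}\cG$-torsor obtained by pulling back
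$\mathrm M_k$.
\end{notation}

\subsection{Instability of the de Rham bundle}

\begin{lemma}\label{lem:degree}
Put $\gamma=p(1-p^{-2g})<p$. After pullback to a smooth projective curve over $k$, every
subsheaf $\cN\subseteq\cH$ satisfies $\deg\cN\le\gamma\deg\omega$.
\end{lemma}

\begin{proof}
For a vector bundle $\cE$ let $\delta(\cE)\ge0$ be the largest degree of a subsheaf. Then
$\delta(\cE)=\deg\cE+\delta(\cE^\vee)$. By \eqref{eq:zip} we have $\deg\cH=p\deg\cH$, so
$\deg\cH=0$. Put $\delta=\delta(\cH)=\delta(\cH^\vee)$. The inclusion
$\omega^{\vee,(p)}\subseteq\cH^\vee$ gives $p\,\delta(\omega^\vee)\le\delta$, and hence
\[
 \delta(\omega)\le\deg\omega+\delta/p .
\]

Let $\delta_j$ be the largest degree of a subsheaf of $\cH$ of rank at most $j$. Let $\cN$
attain it, and let $\cN_0$ be its image in $\cH/\omega$. Then $\cN_0^{(p)}\subseteq\cD\subseteq\cH$.
If $\cN\cap\omega=0$, this gives $p\delta_j\le\delta_j$, so $\delta_j=0$. Otherwise $\cN_0$ has
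rank less than $j$, and $p\deg\cN_0\le\delta_{j-1}$. In both cases
\[
 \delta_j\le\delta(\omega)+\delta_{j-1}/p .
\]
Since $\delta_0=0$ and $\delta_{2g}=\delta$, we obtain
$(p-1)\delta\le\gamma\,\delta(\omega)\le\gamma\deg\omega+\delta$. As $p\ge3$, it follows that
$\delta\le\gamma\deg\omega$.
\end{proof}

\subsection{Semiampleness at the boundary}
This subsection is not needed for compact Shimura varieties. Call a bundle or torsor
\emph{virtually trivial} if it becomes trivial after pullback along a sequence of finite
\'etale covers and Frobenius morphisms.

\begin{lemma}\label{lem:virtual}
Let $Z$ be a reduced proper scheme over an algebraically closed field $\Omega\supseteq k$,
mapping to a fiber of $\kappa_\Omega$. Then the pullback of the torsor $\tilde S$ to $Z$ is
virtually trivial.
\end{lemma}

\begin{proof}
Every $\mathbb G_a$-torsor on such a $Z$ is virtually trivial. Indeed, $H^1(Z,\cO)$ is spanned
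by classes killed by a power of Frobenius and by classes from $H^1(Z,\ZZ/p)$.

By Lemma \ref{lem:pair}, the fiber of $\cH$ at a point of $Z$ is the Dieudonn\'e module of
$\mu_p^s\times A[p]\times(\ZZ/p)^s$. Here $A$ is the Abelian variety of dimension $g-s$ given
by the point of $\cA^{\min}$, so the isomorphism type is constant. Hence the canonical
filtration of \cite{Oo1} is a filtration of $\cH$ by subbundles, and each graded piece is
isomorphic to one of its own iterated Frobenius pullbacks. Such a bundle is trivialized
by a finite \'etale cover. So $\cH$ is virtually trivial.

Once $\cH$ is trivial, its $\cG$-structure is a map to the quasi-affine scheme
$\GL(\Lambda)/\cG$, hence locally constant. The torsor then reduces to the kernel of
$L^{(m)}\cG_k\to\cG_k$, which is an iterated extension of vector groups.
\end{proof}

\begin{lemma}\label{lem:semiample}
Let $X\to Y$ be a projective morphism of $k$-schemes of finite type. Let $\mathcal W$ be a
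vector bundle on $X$ that is virtually trivial on all reduced geometric fibers. Then
$\cO(1)$ on $\mathbb P(\mathcal W)$ is semiample over $Y$.
\end{lemma}

\begin{proof}
In characteristic $p$, semiampleness descends along finite \'etale covers (take norms),
along Frobenius morphisms and field extensions, and from the reduced subscheme
(\cite[Lemma 1.4]{Ke}). So $\cO(1)$ is semiample on the fiber over every point of $Y$,
closed or not. By the theorem of Cascini and Tanaka (\cite[Theorem 1.1]{CT}), this
implies relative semiampleness.
\end{proof}

\subsection{The affineness theorem}

\begin{proposition}\label{prop:split}
Let $X\to\bar S$ parametrize the complements of $\cD$ in $\cH$. Then $X\to\cA^{\min}_k$
factors through a projective morphism $X\to X^*$, with $X^*$ affine and of finite type over $k$.
If the boundary is empty, then $X$ is affine.
\end{proposition}

\begin{proof}
Let $\Gr\to\bar S$ be the Grassmannian of subbundles $\cN\subseteq\cH$ of rank $g$. For
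$t\in\QQ$ put $\mathcal L_t=t\lambda-\det\cN$. The determinant of $\cN\to\cH/\cD$ is a section
of $\mathcal L_p$, and $X$ is its nonvanishing locus.

Lemmas \ref{lem:virtual} and \ref{lem:semiample}, applied to $\bigwedge^g\cH$, show that
$-\det\cN$ is semiample over $\cA_k^{\min}$. Let $\Gr\to\Gr^*\to\cA_k^{\min}$ be the
associated contraction. If the boundary is empty, then $\kappa$ is finite and $\Gr^*=\Gr$.
The $\mathcal L_t$ descend to $\QQ$-line bundles on $\Gr^*$. They are ample for $t\gg0$, and
nef for $t=\gamma$ by Lemma \ref{lem:degree}. So they are ample for all $t>\gamma$, and in
particular for $t=p$. A power of our section descends to $\Gr^*$, and we take for $X^*$ its
nonvanishing locus.
\end{proof}

\begin{theorem}\label{thm:affine}
In the factorization
\[
 \bar S\longrightarrow\underline{\Spec}\,(\phi^\Sigma_*\cO_{\bar S})\longrightarrow\Disp^{(m,n)}_k
\]
the second morphism is of finite type. The first is proper, and it restricts to an open
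immersion on $\sS_{\bK,k}$. If the Shimura variety is compact, then $\phi$ is affine.
\end{theorem}

\begin{proof}
Put $\tilde X=X\times_{\bar S}\tilde S$. Embedding $L^{(m)}\cG_k$ as a closed orbit in a
representation, we realize $\tilde X$ as a closed subscheme of an associated vector bundle
$\mathcal W$ over $X$. The latter is the nonvanishing locus of a section of $\cO(1)$ on
$\mathbb P(\mathcal W\oplus\cO)$. By Lemmas \ref{lem:virtual} and \ref{lem:semiample}, this
line bundle is semiample over $X^*$. Hence $\tilde X$ is proper over an affine $X^*$-scheme
$\tilde X^*$ of finite type.

Let $U\subseteq\mathrm M_k$ be open and affine. As $m\ge2$, the bundle
$\widetilde{M_1}/I\widetilde{M_1}$ and the image of $M^\sigma$ in it depend only on the
$m$-truncated pair (\cite[\S1.1]{Ho}). On $\tilde S_U$ they are therefore pulled back from
$U$, and $\Psi$ identifies them with $\cH$ and $\cD$. Choosing a complement over $U$ gives a
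section of $\tilde X_U\to\tilde S_U$. We obtain closed immersions
\[
 \tilde S_U\longrightarrow\tilde X_U\longrightarrow\tilde X\times U .
\]
So $\tilde S_U$ is proper over the affine scheme $\tilde X^*\times U$. By Stein
factorization, $\tilde S^*_U=\Spec\Gamma(\tilde S_U,\cO)$ is of finite type and
$\tilde S_U\to\tilde S_U^*$ is proper. The map $\tilde S_U\to\cA^{\min}_k$ factors through
$\tilde S_U^*$, and it is affine over $\cA_k$. Over $\cA_k$ the morphism
$\tilde S_U\to\tilde S_U^*$ is thus finite, hence an isomorphism.

For a compact Shimura variety the boundary is empty (\cite[\S4.1]{MP}), and affineness
can be checked on the special fiber.
\end{proof}

\begin{remark}
Suppose that the Shimura variety is compact and $\cG$ is reductive. Then the morphism from
$\bar S$ to the stack of $G$-zips is affine too. Indeed, let $U$ be an affine scheme over
this stack. Then $\bar S_U\to\bar S\times U$ is affine, and a splitting of $\cD$ over $U$ lifts
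it to an affine morphism to $X\times U$.

The theorem fails for $m=1$, that is, for the local model morphism. Consider a compact
Shimura curve over $\QQ$ with good reduction. If this morphism were affine, so would be the
space of splittings of the Hodge filtration. But that space is the complement of a section
of negative self-intersection in a ruled surface.
\end{remark}

\section{The fibers}

We construct a map from Igusa varieties to the set of components of the Shimura variety
and show that its fibers are connected in the non-basic case. We then let the Igusa
variety vary over a coset of a congruence subgroup.

\begin{notation}
We drop (H), so $p$ and $\cG$ are arbitrary, and $\sS_\bK$ is the canonical integral model
of \cite{PR} and \cite{D1}. Let $S_\bK$ be the perfection of $\sS_{\bK,k}$. A subscript
$\infty$ denotes the limit over $\bK^p$.

Let $\cY\subseteq(\LL G)_k$ be the admissible locus, and let $\Sht=[\cY/\LL^+\cG]$ be its
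quotient by $\sigma$-conjugation. The Newton classes that meet $\cY$ are those in
$B(G,\mu^{-1})$. The Dieudonn\'e module with its tensors gives a map $S_\bK\to\Sht$. We put
\[
 \Sht^{(m,n)}=[(\KK_n\backslash\cY)/(\LL^+\cG/\KK_m)]
\]
whenever $\KK_m$ acts trivially on $\KK_n\backslash\cY$. Under (H) this includes all pairs
$(m,n)$ of the introduction. In that case $S_\bK\to\Sht^{(m,n)}$ is the perfection of $\phi$
up to a Frobenius twist (\cite[\S2.4]{Ho}, with $b=\sigma(g)^{-1}$).

Write $\bG^{\mathrm{ad}}=\prod\bG_i$ for the decomposition into $\QQ$-simple factors. A Newton
class is \emph{$\QQ$-non-basic} if it is basic in no $\bG_i$. Fix an extension $\bG'\to\bG$ by
an induced central torus $\mathbf Z$, with simply connected derived group $\tilde\bG$. Write
$\det\colon\bG'\to\bD=\bG'/\tilde\bG$. Let $C=\mathbb C_p$, identified with $\mathbb C$ over
$\overline\QQ$. By \cite[\S2.1]{De}, the set $\Pi$ of geometric components of the Shimura
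variety of infinite level is a torsor under
\[
 \pi(\bG)=\bG(\Af)\big/\overline{\bG(\QQ)_+\tilde\bG(\Af)} .
\]
\end{notation}

\subsection{Igusa varieties and the Igusa stack}
All v-stacks are over $k$. Let $\cX$ be the good reduction locus in the Shimura variety of
infinite level over $C$. Let $\pi\colon\cX\to\cF$ be the Hodge-Tate period map to the flag
variety. Let $\Bun\subseteq\Bun_G$ be the open substack given by $B(G,\mu^{-1})$. We use the
following results.

\begin{itemize}
\item[(I1)] (\cite{PR}, \cite{D1})
The completion of $\sS_\bK$ at a $k$-point, together with its shtuka, depends only on the
shtuka at that point. There is a Hodge embedding with a self-dual lattice whose stabilizer
in $G(\breve\QQ_p)$ contains $\cG(\breve\ZZ_p)$ with finite index. The scheme $\sS_\bK$ is
finite \'etale over the model at stabilizer level. The latter is obtained from $\cA$ by
normalization, so (T1) and (T2) apply to it.

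\item[(I2)] (\cite[Theorems I and VII, \S\S5--6]{D2})
Let $\Igs$ be the quotient of $\sS_\infty^\diamond$ by the quasi-isogenies modulo a
pseudo-uniformizer that respect tensors and level structures. It maps to $\Bun$, and
\[
 \cX=\Igs\times_{\Bun}\cF,\qquad \sS^\diamond_\infty=\Igs\times_{\Bun}\Sht^v,
\]
where $\Sht^v$ is the v-stack of $\cG$-shtukas bounded by $\mu$. On perfect schemes the
second formula exhibits $S_\infty\to\Sht$ as a pullback from the stack of $G$-isocrystals.

\item[(I3)] (\cite[\S\S2, 4]{D2})
For $b\in\cY(k)$ the Igusa variety $\Ig^b=S_\infty\times_{\Sht,b}\Spec k$ is a torsor under
the profinite group $\Aut(b)\times\bK^p$ over the central leaf $\sC_b\subseteq S_\bK$. The
leaf is closed in its Newton stratum. The fiber $\Ig^{b,v}$ of
$\sS_\infty^\diamond\to\Sht^v$ over $b$ contains $(\Ig^b)^\diamond$ and has the same canonical
compactification, so the same points of rank one.
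\end{itemize}

By (I1) all complete local rings of the reduced leaf in $\sS_{\bK,k}$ are isomorphic, so it
is smooth, as in \cite{Oo2}. Hence connected components of $\Ig^b$ are irreducible. By (I2)
the group $J_b(\Qp)\times\bG(\Af^p)$ acts on $\Ig^b$. Moreover the fiber of $S_\infty\to\Sht$
over any geometric point with Newton class $[b]$ is a base change of $\Ig^b$. Finally, let $y$
be a geometric point of $\cF$ with class $[b]$. Then $\cX_y$ is a base change of $\Ig^{b,v}$,
so
\begin{equation}\label{eq:pi0}
 \pi_0(\cX_y)=\pi_0(\Ig^b).
\end{equation}

\begin{construction}\label{con:c}
Lift $\mu$ to $\bG'$. This gives a map $\cF\to\Bun_{G'}$ whose determinant is constant.
Identify this determinant with the bundle of a fixed $\bD$-isocrystal $d_0$ over $k$. An
\emph{orientation} of a $G$-bundle or $G$-isocrystal is a lift to $G'$ together with an
isomorphism from $d_0$ to its determinant. Over a geometric point of $\Bun$ orientations
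exist, and $\bD(\Qp)$ permutes them transitively, since $\mathbf Z$ is induced. Let
$\Bun'\to\Bun$ be the stack of orientations and $\Igs'=\Igs\times_{\Bun}\Bun'$.

The map $[\cF/\tilde\bG(\Qp)]\to\Bun'$ is a base change of $[\cF/\bG'(\Qp)]\to\Bun_{G'}$. It
is v-surjective, and its geometric fibers are base changes of $p$-adic period domains
over $C$. These are connected by the theorem of Gleason and Louren\c co
(\cite[Theorem 1.1]{GL}) and \cite[Theorem 19.5]{Sc2}. By (I2),
$|\cX|/\tilde\bG(\Qp)\to|\Igs'|$ is thus a quotient map with connected fibers. So the natural
map $|\cX|\to\Pi$ descends to a continuous map
\[
 c\colon|\Igs'|\longrightarrow\Pi,
\]
which is equivariant for $\bD(\Qp)\times\bG(\Af^p)\to\pi(\bG)$.

Every perfect $S_\infty$-scheme with an orientation of its isocrystal therefore has a
continuous map $c$ to $\Pi$. In particular we get $c\colon\Ig^b\to\Pi$, well defined up to
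translation and compatible with \eqref{eq:pi0}. It is equivariant for $J_b(\Qp)$, which acts
on $\Pi$ through $\det\colon J_b(\Qp)\to\bD(\Qp)/\mathbf Z(\Qp)$.
\end{construction}

\subsection{$\ell$-adic monodromy}
Fix a prime $\ell\ne p$ such that $\bG_{\Ql}$ is split.

\begin{lemma}\label{lem:frob}
A point of $S_\bK(k)$ is basic in $\bG_i$ if and only if its Frobenius has finite order in
$\bG_i(\Ql)$.
\end{lemma}

\begin{proof}
Lift the point to a finite extension of $E$. Both conditions depend only on the resulting
Galois representation in $\bG_i(\Af)$, up to conjugation and finite extension. The first
one says that the isocrystal attached to $\Lie\bG_i\otimes\Qp$ has slope $0$.

By \cite[2.3.10]{De} there is a datum of Hodge type $\mathbf H\subseteq\mathrm{GSp}(V')$ whose
adjoint datum is that of $\bG_i$. A Hecke translate of the image of our point lifts to its
Shimura variety. This gives an Abelian variety $A$ with the same adjoint Galois
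representation. Inertia acts on $V_\ell A$ centrally and quasi-unipotently, so $A$ has
potentially good reduction. Let $\mathrm{Fr}$ be the Frobenius endomorphism of the reduction.

Let $L\subseteq\End(A)_\QQ$ be the center of $\End_{\mathbf H}(V')$. A point of $\mathbf H$ is
central if and only if it lies in (a scalar extension of) $L$. So the second condition says
that a power of $\mathrm{Fr}$ lies in $L$. The first says that the Newton cocharacter does.
The second therefore implies the first. Conversely, assume the first. Then the eigenvalues
of $\mathrm{Fr}$ on any eigenspace of $L$ have equal absolute values at every place. So their
ratios are roots of unity, and a power of $\mathrm{Fr}$ lies in $L$.
\end{proof}

The next argument is a variant of Chai's (\cite{Ch}; see also \cite{KS}, \cite{vHX}).

\begin{proposition}\label{prop:mono}
Let $U\subseteq\Aut(b)\times\bG(\Af^{p,\ell})$ be a small compact open subgroup. Every
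$\bG(\Ql)$-orbit $O\subseteq\pi_0(\Ig^b/U)$ is open and closed. If $b$ is not basic in $\bG_i$,
then there is a simple factor $H_i$ of $\tilde\bG_{\Ql}$ over $\bG_i$ such that $H_i(\Ql)$ acts
trivially on $O$. In particular, if $b$ is not basic, all components of $\sC_b$ have positive
dimension.
\end{proposition}

\begin{proof}
Let $K_\ell\subseteq\bG(\Ql)$ be compact open and small. The scheme $\Ig^b/UK_\ell$ has finitely
many components, so $O$ is a finite union of open $K_\ell$-orbits. Hence the stabilizer $N$ of a
component $z\in O$ is cocompact in $\bG(\Ql)$.

Consider the image of the generic point of $z$ in the tower $(\sS_{\bK^\ell K_\ell})_{K_\ell}$
over $\cO_E$. It is fixed by $N$. Its stabilizer $\Delta$ in $K_\ell$ is the Galois image of an
Abelian variety over a finitely generated field. By the semisimplicity theorem of Tate,
Zarhin and Mori, the identity component $\mathbf M$ of the Zariski closure of $\Delta$ is
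reductive. So is its normalizer $\mathbf N$, which contains $N$. Thus $\bG_{\Ql}/\mathbf N$ is
affine, and $\bG(\Ql)$ has compact image in it. The orbit maps of the root groups are bounded
polynomial maps, hence constant. So $\mathbf M$ is normal in $\bG_{\Ql}$.

The group $\Delta$ contains Frobenius elements of points of $\sC_b$. By Lemma \ref{lem:frob},
$\mathbf M$ therefore contains the image of some simple factor $H_i$ over $\bG_i$. The group
$N\cap K_\ell$ is the geometric monodromy group of a finite cover, so its Lie algebra contains
$[\Lie\Delta,\Lie\Delta]=\Lie\mathbf M^{\mathrm{der}}$. Hence an open subgroup of $H_i(\Ql)$
fixes $z$. By cocompactness of $N$, a smaller open subgroup fixes $O$ pointwise. The kernel of
the action of $H_i(\Ql)$ on $O$ is then open and normal, so it is everything.

For the last claim, note that $N\cap K_\ell$ is trivial if $z$ is a point.
\end{proof}

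\subsection{Reaching the basic locus}
The following lemma uses the boundary charts in the manner of Lan and Stroh (\cite{LS}).

\begin{lemma}\label{lem:notclosed}
A component $Z$ of $\sC_b$ that is closed in $S_\bK$ is a point.
\end{lemma}

\begin{proof}
Let $\sC'\supseteq\sC_b$ be the locus where $\sA[p^\infty]$, without extra structure, has the
same geometric isomorphism type as on $\sC_b$. It is locally closed by \cite{Oo2}. At a
geometric generic point of $\sC'$, trivialize the $G$-isocrystal. The Dieudonn\'e lattice is
then defined over $k$, because morphisms of constant isocrystals are. The map from the affine
flag variety of $\cG$ to the space of lattices has finite fibers by (I1). So the shtuka is
defined over $k$, and the generic point lies in a leaf. Along an irreducible component of $\sC'$
the Newton polygon, hence the Newton class, is constant. By (I3) the whole component lies in
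that leaf. Thus $Z$ is an irreducible component of $\sC'$. By (I1) we may now pass to
stabilizer level.

Let $y$ be a boundary point of the closure $\bar Z\subseteq\sS^\Sigma_{\bK,k}$. With the notation
of \S\ref{ss:charts}, reduced to characteristic $p$, consider the flat maps
\[
 \sS_{\bK,k}\xleftarrow{\ \alpha\ }\Spec R[1/f]\xrightarrow{\ \beta\ }\Spec R_0 .
\]
By (T2), $\alpha^{-1}(\sC')$ is a union of fibers of $\beta$. Choose a generic point $w$ of the
fiber of $\alpha$ over the generic point of $Z$, and put $\mathfrak q=\beta(w)$. Then $w$ has no
proper generization in $\alpha^{-1}(\sC')$. As $R/\mathfrak qR=(R_0/\mathfrak q)[[Q]]$ is a domain,
$w=\mathfrak qR$. This point specializes to $\mathfrak m_{R_0}R\in\Spec R[1/f]$, which maps into
$Z$ because $Z$ is closed.

So the $p$-divisible group on $Z$ is the product of an ordinary one with that of the Abelian
part at $y$. Hence the proper scheme $\bar Z$ maps into one Ekedahl-Oort stratum of
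$\cA_k^{\min}$. These strata are quasi-affine (\cite[\S6]{Oo1}, \cite{Bx}) and $\sS_\bK\to\cA$
is finite, so $Z$ is a point.
\end{proof}

The next statement is a degree zero form of the perversity theorem of Caraiani and Scholze
(\cite{CS}). Our proof does not need compactness.

\begin{proposition}\label{prop:meet}
Let $U\subseteq\cF$ be open and quasi-compact. Every nonempty open and closed subset
$W\subseteq\pi^{-1}(U)$ contains a point over the basic locus of $\cF$.
\end{proposition}

\begin{proof}
For $w\in|\sS^\diamond_\infty|$ let $\sq(w)$ be the sum of the squares of the slopes of $\sA$ at
the specialization of $w$. It is invariant under quasi-isogenies, so it factors through
$|\Igs|$. On $S_\bK$ it drops strictly under any specialization that changes the Newton class.
The sets $\{\sq<r\}$ are constructible in $\cX$. Every nonempty constructible subset of $\cX$
has a $C$-point, by \cite[\S4]{Hu} applied at finite level.

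Choose $w\in W(C)$ with $\sq(w)$ minimal. Let $y=\pi(w)$ have class $[b]$, and suppose that $b$
is not basic. By (I3), $\sq(w)$ is the value of $\sq$ on $\sC_b$. By \eqref{eq:pi0},
$W\cap\cX_y$ corresponds to a union of components of $\Ig^b$. Let $\Spec\Omega$ be a geometric
generic point of one of them. By Proposition \ref{prop:mono} and Lemma \ref{lem:notclosed}, its
image in $S_\bK$ specializes out of the leaf, hence out of the Newton stratum. Let
$\Omega^+\subseteq\Omega$ be a valuation ring realizing this specialization. It maps to
$S_\infty$.

Choose a geometric point $\Spa(C',\cO_{C'})\to\Spd\Omega\times\Spd C$. Choose an open valuation
ring $C'^+\subseteq\cO_{C'}$ with $C'^+\cap\Omega=\Omega^+$; it contains $\cO_{C^\flat}$. We
obtain a point of $\sS^\diamond_\infty(C',C'^+)$. Its shtuka is identified with $b$, since
shtukas do not depend on $C'^+$. So it defines a point $w'$ of
$\Ig^{b,v}\times\Spd C=\cX_y$. The rank one generization of $w'$ lies in $W$, so $w'\in W$. But
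$\sq(w')<\sq(w)$. Hence $W\cap\{\sq<\sq(w)\}$ has a $C$-point, a contradiction.
\end{proof}

\subsection{The basic Igusa variety}
Call $H=\prod_iH_i(\Ql)\subseteq\tilde\bG(\Ql)$ \emph{large} if each $H_i$ is a simple factor
over $\bG_i$. We need the uniformization of the basic locus. The proof below follows
\cite{Ki} and \cite[\S7.2]{XZ}, with (I2) providing the special lifts. See \cite{HZZ} and
\cite{SW} for other treatments.

\begin{proposition}\label{prop:basic}
Let $b$ be basic. Then $c\colon\Ig^b\to\Pi$ is surjective. Every locally constant function on
$\Ig^b$ that is invariant under a large $H$ factors through $c$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:meet} with $W=\cX$, there is a point $x\in\Ig^b(k)$. Let $\bI$ be the
$\QQ$-group of self-quasi-isogenies of $\sA_x$ that respect all tensors. The group
$\bI^{\mathrm{ad}}(\RR)$ is compact. At a suitable auxiliary prime, $\bI$ is the centralizer in
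$\bG$ of a power of Frobenius (\cite[\S2.1]{KMS}). So $\dim\bI=\dim\bG$ by
Lemma \ref{lem:frob}. The natural embeddings of $\bI_{\QQ_v}$ into $\bG_{\QQ_v}$ (for $v\neq p$)
and into $J_b$ (for $v=p$) are therefore isomorphisms.

\emph{Special lifts.}
Choose a maximal torus $\bT\subseteq\bI$ that is elliptic at $p$, and a cocharacter $\mu_\bT$ of
$\bT_C$ in the class of $\mu$. It defines a $\bT(\Qp)$-stable modification of the bundle $\cE_b$.
The modified bundle is basic because $\bT$ is elliptic. It has Kottwitz invariant zero, so it
is trivial. By (I2) we get a point $\tilde x\in\cX(C)$ over $x\in\Igs$, and $\bT$ acts on
$\sA_{\tilde x}$, respecting tensors. Betti homology gives an embedding $j\colon\bT\to\bG$. The
Hodge structure is $h=j\circ h_\bT$, where $h_\bT$ is determined by $\mu_\bT$.

\emph{The inner twist.}
By the comparison isomorphisms, each of the local identifications of $\bI$ with $\bG$ restricts
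on $\bT$ to a geometric conjugate of $j$. So the isomorphisms $\bI\to\bG$ extending $j$ form a
torsor under the adjoint torus $\bT^{\mathrm{ad}}$. They make $\bI$ an inner form of $\bG$,
compatibly with all local identifications. Over $\RR$ the class of this torsor in
$H^1(\RR,\bT^{\mathrm{ad}})=\bT^{\mathrm{ad}}[2]$ is $h(\sqrt{-1})$, the only class that makes all
roots compact. The local classes of the inner form are thus independent of $x$.

\emph{Transitivity.}
Let $x'\in\Ig^b(k)$ be a second point. By the Hasse principle for $\bG^{\mathrm{ad}}$, its group
is isomorphic to $\bI$ as an inner form. The same $(\bT,\mu_\bT)$ then gives $\tilde x'$, $j'$ and
$h'=j'\circ h_\bT$, with $j'$ geometrically conjugate to $j$. Consider the $\bT$-torsor
\[
 P=\{a\in\bG: aja^{-1}=j'\}.
\]
Endomorphisms of $V$ that intertwine $j$ and $j'$ are morphisms of Hodge structures. So $P$ lies
in the space of quasi-isogenies $\sA_x\to\sA_{x'}$, and $P\times^\bT\bI$ is the torsor of those
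that respect tensors.

By \cite[\S5]{Bo}, an $\bI$-torsor is trivial if its abelianized class and its real class are.
The abelianized class is that of the trivial torsor $P\times^\bT\bG$. Let $K_h$ be the
centralizer of $h$. Then $P_\RR\times^\bT K_h$ is trivial, because $h,h'\in\bX$. Moreover
$\bT_\RR\to\bI_\RR$ factors through $K_h$, since $\bI_\RR$ is the twist by $h(\sqrt{-1})$. So the
torsor is trivial. By (I2), the orbit map $\bI(\QQ)\backslash\bI(\Af)\to\Ig^b(k)$ is surjective.

\emph{Conclusion.}
By strong approximation, $\tilde\bI(\QQ)H$ is dense in $\tilde\bI(\Af)$. So an $H$-invariant
locally constant function on $\bI(\QQ)\backslash\bI(\Af)$ factors through $\pi(\bI)$; note that
$\bI(\QQ)=\bI(\QQ)_+$. By Kneser's theorem and the Hasse principle for simply connected groups,
$\det$ identifies both $\pi(\bI)$ and $\pi(\bG)$ with the quotient of $\bD(\Af)$ by the closure of
\[
 \det\mathbf Z(\Af)\cdot\bigl(\bD(\QQ)\cap\det Z_{\bG'}(\RR)\bigr).
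\]
Both claims now follow from the equivariance of $c$.
\end{proof}

\subsection{Components of Igusa varieties}
The following lemma is the codimension argument of \cite{GL}.

\begin{lemma}\label{lem:conn}
Let $U\subseteq\cF$ be a connected quasi-compact open subset, stable under a compact open
subgroup $K'\subseteq G(\Qp)$. Let $U_0\subseteq U$ be the basic locus. Then $|U_0|/K'$ is
nonempty and connected.
\end{lemma}

\begin{proof}
The stack $\Bun_G$ is cohomologically smooth of dimension $0$. Its stratum for $[b]$ is
cohomologically smooth of dimension $-d_b$, where $d_b>0$ unless $b$ is basic
(\cite[IV.1.19, IV.1.22]{FS}). So the $!$-restriction of $\mathbb F_\ell$ to this stratum sits in
degree $2d_b$. The same holds on $[U/K']$. Indeed this stack is \'etale over a flag bundle over
$\Bun_G\times\Spd C$, hence cohomologically smooth over $\Bun_G\times\Spd C$. Thus cohomology
with support in the non-basic locus vanishes in degrees $0$ and $1$, and
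\[
 H^0([U_0/K'],\mathbb F_\ell)=H^0([U/K'],\mathbb F_\ell)=\mathbb F_\ell.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:igusa}
For every $b\in\cY(k)$ the map $c\colon\pi_0(\Ig^b)\to\Pi$ is surjective. It is bijective if $b$
is $\QQ$-non-basic.
\end{theorem}

\begin{proof}
Choose $y\in\cF(C)$ of class $[b]$. Then $\cX_y=\bigcap_U\pi^{-1}(U)$, where $U$ runs through the
connected affinoid neighborhoods of $y$. By Lemma \ref{lem:conn} and
Proposition \ref{prop:basic}, each $\pi^{-1}(U)$ surjects onto $\Pi$. By compactness of the
constructible topology, so does $\cX_y$.

Now let $H$ be large, and let $e\colon\cX_y\to\{0,1\}$ be locally constant and $H$-invariant. We
claim that $e$ factors through $c$. Extend $e$ to some $\pi^{-1}(U)$. The extension is invariant
under a compact open subgroup of $\bG(\Af)$. As $H$ is compactly generated, the extension is
$H$-invariant after shrinking $U$. Let $K'\subseteq G(\Qp)$ be a compact open subgroup that
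preserves $U$ and $e$.

For a geometric point $z$ of $U_0$, Proposition \ref{prop:basic} gives a unique locally
constant function $e_z$ on $\Pi$ with $e=e_z\circ c$ on $\cX_z$. The set $\{e\ne e_z\circ c\}$ is
constructible and misses $\cX_z$, so it misses the preimage of a neighborhood of $z$. Thus
$z\mapsto e_z$ is locally constant, and it is $K'$-equivariant. By Lemma \ref{lem:conn} its image
is a single $K'$-orbit, which is finite. Shrink $K'$ so that it acts trivially on this orbit
and apply the lemma again. We find that $e_z=e_0$ is independent of $z$. The open and closed set
$\{e\neq e_0\circ c\}$ has no basic point, so it is empty by Proposition \ref{prop:meet}. This
proves the claim.

If $b$ is $\QQ$-non-basic, Proposition \ref{prop:mono} shows that every open and closed subset
of $\Ig^b$ is a finite union of open and closed subsets, each invariant under some large $H$. By
the claim it is a union of fibers of $c$.
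\end{proof}

\subsection{Components of the fibers}
Let $\HH\subseteq\LL^+\cG$ be a connected closed subgroup over $\Fp$ that contains $\KK_r$ for some
integer $r\geq1$. For $b\in\cY(k)$ put
\[
 F(\HH,b)=S_\bK\times_{\Sht}\HH b .
\]
This is a torsor under a congruence subgroup over a perfect scheme of perfectly finite type, so
its $k$-points are dense.

\begin{lemma}\label{lem:dense}
The generic fiber of $F(\HH,b)\to\HH b$ is dense.
\end{lemma}

\begin{proof}
Let $z_0$ be a $k$-point. After changing the representative $b$ we may assume that it lies over
$b$. Put $\mathcal V=k[[t^{1/p^\infty}]]$. We first construct $h\in\HH(\mathcal V)$ that is generic
over $\mathcal V[1/t]$ and satisfies $h\equiv1\bmod[\varpi]$ for a pseudo-uniformizer $\varpi$.

Choose a $\mathcal V$-point of $\HH/\KK_r$ that joins the identity to the generic point. In \'etale
coordinates of $\cG$ at the identity it has the form $(\sum_{i<r}p^i[a_{ij}])_j$, with $a_{ij}$ in the
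maximal ideal. For $i\ge r$ choose $a_{ij}\in t\mathcal V$ algebraically independent over the earlier
ones. This defines $h$. Counting transcendence degrees shows that $h$ is generic in every
truncation of $\HH$.

Put $b_1=hb$. Consecutive terms of the sequence
\[
 b_1\sigma(b_1)\cdots\sigma^{s}(b_1)\cdot\bigl(b\,\sigma(b)\cdots\sigma^{s}(b)\bigr)^{-1}
\]
differ by a multiple of $p^{-O(s)}[\varpi]^{p^s}$, and so do their inverses. As in Dwork's trick, the
limit is an isomorphism $\cE_b\cong\cE_{b_1}$ over $\Spd\mathcal V$ that is the identity over $\Spd k$.
Here $\mathcal V$ has the $t$-adic topology. By (I2), the constant point of $\Igs$ given by a lift of
$z_0$ yields a map $\Spd\mathcal V\to S_\bK^\diamond$, together with an identification of its shtuka with
$b_1$. Both extend the data of $z_0$.

The product $\Spd\mathcal V\times\Spd C$ is a perfectoid open disc, and $\Spa(\mathcal V[1/t],\mathcal V)$
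corresponds to the complement of the origin. Restricting to this part gives a point of
$S_\bK(\mathcal V)$. By separatedness it induces the whole map. Now complete the isomorphism of shtukas
along $p=0$. Its Witt components are elements of $\mathcal V[1/t]$ that extend over the origin, so they
lie in $\mathcal V$. We have found a $\mathcal V$-point of $F(\HH,b)$ that joins $z_0$ to the generic fiber.
\end{proof}

\begin{construction}\label{con:lang}
Let $\cG'$ be the parahoric model of $\bG'_{\Qp}$ corresponding to $\cG$. As $\mathbf Z$ is induced,
the Kottwitz homomorphism shows that $\LL^+\cG'\to\LL^+\cG$ is surjective. Its kernel is the
maximal bounded subgroup of $\mathbf Z$, which is connected. So the preimage $\HH'$ of $\HH$ is
connected, and $\HH'(\Fp)\to\HH(\Fp)$ is surjective by Lang's theorem.

Choose an orientation of $b$, with underlying lift $b'\in\bG'(\breve\QQ_p)$. Over $\HH'$ consider the
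family $h\mapsto h^{-1}\sigma(h)b'$. It maps onto $\HH b$, and $\det h$ identifies its determinant
with $\det b'$. So the family is oriented, and Construction \ref{con:c} gives a map
\[
 c\colon S_\infty\times_{\Sht}\HH'\longrightarrow\Pi
\]
that is equivariant for $\HH'(\Fp)\times\bK^p$. The quotient of the source by this group is a torsor
over $F(\HH,b)$ under the connected kernel above. Hence $c$ descends to a locally constant map
\[
 c_{\HH,b}\colon F(\HH,b)\longrightarrow\Pi/\HH(\Fp)\bK^p .
\]
\end{construction}

\begin{proposition}\label{prop:coset}
The map $c_{\HH,b}$ is surjective. If the generic Newton class of $\HH b$ is $\QQ$-non-basic, then
its fibers are irreducible.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:igusa} the fiber over $b$ already surjects onto the target. Let $a\in\Pi$ have
image $\bar a$. The geometric generic fiber of $S_\infty\times_{\Sht}\HH'\to\HH'$ is a base change of
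a $\QQ$-non-basic Igusa variety. By Theorem \ref{thm:igusa} its part over $a$ is a single
component, hence irreducible. The group $\HH'(\Fp)\times\bK^p$ fixes the generic point of $\HH'$ and
acts transitively on the lifts of $\bar a$. So this component surjects onto the intersection of
$c_{\HH,b}^{-1}(\bar a)$ with the generic fiber over $\HH b$. By Lemma \ref{lem:dense} that
intersection is dense in $c_{\HH,b}^{-1}(\bar a)$.
\end{proof}

\begin{theorem}\label{thm:fibers}
Let $x\in\Sht^{(m,n)}(k)$ and $F_x=S_\bK\times_{\Sht^{(m,n)},x}\Spec k$. There is a locally constant
surjection
\[
 c_x\colon F_x\longrightarrow\Pi/\bK(n)=\pi_0(\Sh_{\bK(n),\overline\QQ}),
\]
compatible with the action of $\bG(\Af^p)$ on the tower. Its fibers are irreducible for all $\bK^p$
if and only if $x$ is non-basic.

Under \textup{(H)} and for smooth $\Sigma$, the fibers of $\phi$ and $\phi^\Sigma$ over $x$ have the same
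irreducible components as $F_x$.
\end{theorem}

\begin{proof}
Let $b$ represent $x$. Then $F(\KK_n,b)\to F_x$ is a torsor under the connected group $\KK_m$, so
$c_{\KK_n,b}$ descends to $c_x$. If $x$ is non-basic, the generic Newton class of $\KK_nb$ is
$\QQ$-non-basic by semicontinuity. Proposition \ref{prop:coset} then applies.

Otherwise all points of $F_x$ are basic in some fixed $\bG_i$. Take a level $K_\ell$ at $\ell$ with
torsion-free image in $\bG_i(\Ql)$. By Lemma \ref{lem:frob} and Chebotarev's theorem, the generic
monodromy of each irreducible component of $F_x$ is trivial in $\bG_i(\Ql)$. If the fibers of $c_x$
were irreducible at all levels, this monodromy would contain all elements of $K_\ell$ that come from
$\tilde\bG(\Ql)$, because these act trivially on $\Pi$. This is a contradiction.

Finally, by Theorem \ref{thm:boundary} the fiber of $\phi^\Sigma$ is smooth, and the boundary strata
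meet it in smaller dimension.
\end{proof}

\subsection{Application to the EKOR stratification}

\begin{corollary}\label{cor:ekor}
Let $p$ and $\cG$ be arbitrary. Let $Z\subseteq S_\bK$ be an EKOR stratum that is not entirely basic in
any $\bG_i$. Then the connected components of $Z$ are irreducible, and they are in bijection with
$\pi_0(\Sh_{\bK,\overline\QQ})$.
\end{corollary}

\begin{proof}
Let $\HH\subseteq\LL^+\cG$ be an Iwahori subgroup over $\Fp$. By \cite[Theorem 6.1]{HR} there is an
element $b$ such that $Z$ is the image both of $F(\HH,b)$ and of $F_x$, where $x$ is the
$(m,\rdt)$-truncation of $b$. Let $Z_a\subseteq Z$ be the image of $c_{\HH,b}^{-1}(a)$. It is nonempty
and irreducible by Proposition \ref{prop:coset}.

We claim that the $Z_a$ are disjoint. Two $k$-points of $S_\infty\times_{\Sht}\HH'$ over the same point
of $S_\infty$ give elements of $\cY$ that are $\sigma$-conjugate under $\cG(\breve\ZZ_p)$. Their lifts to
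$\bG'$ are then $\sigma$-conjugate under $\cG'(\breve\ZZ_p)$ up to an element of $\mathbf Z$. This element
is bounded, because its determinant is, so Lang's theorem removes it. The two orientations thus
differ by an element of $\bD(\Qp)\cap\det\cG'(\breve\ZZ_p)$.

Now $\det\cG'(\breve\ZZ_p)=\det\HH'(k)$. The kernel of $\det$ on $\HH'$ is an Iwahori subgroup of
$\tilde\bG$, hence connected. Lang's theorem gives
\[
 \bD(\Qp)\cap\det\cG'(\breve\ZZ_p)=\det\HH'(\Fp).
\]
This proves the claim. It also shows that $\Pi/\HH(\Fp)\bK^p=\Pi/\bK$.

The map $F_x\to Z$ is a torsor under $\Aut(x)$, so it is open. It sends each fiber of $c_x$ into one of
the $Z_a$. Hence the $Z_a$ are open.
\end{proof}

\end{document}
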